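\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,bm,amsmath,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\supp}{supp}
\newcommand{\T}{\mathsf{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Df}{\mathsf{D}^{\mathsf{f}}}
\newcommand{\perf}{\mathsf{perf}}
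\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\del}{\partial}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\x}{{\bm{x}}}
\newcommand{\y}{{\bm{y}}}
\newcommand{\bchi}{{\bm{\chi}}}
\newcommand{\kos}{/\!\!/}
\newcommand{\fh}{\mathsf{h}}
\newcommand{\ft}{\mathsf{t}}

\title[Thick subcategories via Yoneda's lemma]{Classifying thick subcategories over a Koszul complex via Yoneda's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Liu and Pollitz that cohomological support classifies the thick subcategories of the bounded derived category of a Koszul complex over a regular ring. Tensor actions and tensor nilpotence are replaced by one application of Yoneda's lemma and a noetherian induction on annihilators. The curved BGG correspondence, which the original proof quotes, is proved along the way.
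\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In many triangulated categories, a notion of support decides whether one object can be built from another. The model for such results in commutative algebra is the theorem of Hopkins~\cite{Hopkins} and Neeman~\cite{Neeman} on perfect complexes over a noetherian ring. Beyond perfect complexes, thick subcategories were classified by Takahashi~\cite{Takahashi} for the singularity category of a hypersurface, and by Stevenson~\cite{StevensonA,StevensonB} for the bounded derived category of a complete intersection; see also \cite{CI}. Liu and Pollitz~\cite{LP} extended Stevenson's theorem to all Koszul complexes over regular rings. The purpose of this article is to give an elementary proof of their result.

Let $R$ be a commutative noetherian regular ring, not necessarily local or of finite Krull dimension, and let $E$ be the Koszul dg algebra on arbitrary elements $f_1,\ldots,f_n$ of $R$. The dg $E$-modules with finitely generated total homology form a subcategory $\Df(E)$ of the derived category $\D(E)$. Put
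\[
A=R[\chi_1,\ldots,\chi_n]\quad\text{with }|\chi_i|=-2\,,\qquad w=f_1\chi_1+\cdots+f_n\chi_n\,.
\]
Each $M$ in $\Df(E)$ has a cohomological support $\V_E(M)=\supp_A\Ext_E(M,M)$; see \ref{cohomological_support}. The set $\supp(A,w)$ is recalled in Definition~\ref{def_support}. By Proposition~\ref{description}, it consists of the homogeneous primes $\p$ of $A$ with $w\in\p^2A_\p$.

\begin{introthm}[Liu--Pollitz]\label{main}
The assignments
\[
\sigma(\T)=\bigcup_{M\in\T}\V_E(M)\quad\text{and}\quad\tau(\mathcal{W})=\{M\in\Df(E)\mid\V_E(M)\subseteq\mathcal{W}\}
\]
are mutually inverse, inclusion preserving bijections
\[
\begin{tikzcd}
\biggl\{\begin{matrix}\text{Thick subcategories}\\ \text{of }\Df(E)\end{matrix}\biggr\}\arrow[r,shift left=0.8ex,"\sigma"]&\biggl\{\begin{matrix}\text{Specialization closed}\\ \text{subsets of }\supp(A,w)\end{matrix}\biggr\}\arrow[l,shift left=0.8ex,"\tau"]
\end{tikzcd}\,.
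\]
\end{introthm}

As in \cite{LP}, we work in the homotopy category $\perf(A,w)$ of perfect curved dg modules. Two proofs of the classification for that category were known. Liu and Pollitz, following Hirano~\cite{Hirano}, adapt the tensor nilpotence theorem of \cite{CI} to classify tensor submodules over $\perf(A,0)$. They then use that $A$ generates $\perf(A,0)$ to see that every thick subcategory is a tensor submodule. Briggs~\cite[Theorem~A.11]{Walker} uses a curved Hopkins--Neeman theorem for objects whose Hom complexes are perfect dg $A$-modules. In either case one reaches $\Df(E)$ through the curved BGG correspondence of Martin's thesis~\cite{Martin}.

Our argument for $\perf(A,w)$ has two steps.
\begin{enumerate}
\item Localize at a prime $\p$, and let $\x$ be a regular system of parameters. The Koszul object $P\kos\x$ represents the functor of maps into the fiber $\kappa(\p)\otimes_AP$. Up to homotopy, this fiber is just a graded vector space. So by Yoneda's lemma, if $P$ is nonzero then every $Q\kos\x$ is a retract of a sum of shifts of $P\kos\x$. This is Lemma~\ref{key}.
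\item Suppose $Q$ is supported in the support of a thick subcategory $\T$ but is not in $\T$, and has maximal annihilator among such objects. Then the annihilator is a prime $\p$, and modulo $\T$ the elements outside $\p$ act invertibly on $Q$. By (1), one of them acts as zero, which is absurd. This is Theorem~\ref{containment}.
\end{enumerate}
No nilpotence theorem, tensor action, or earlier classification is used, and the derived category of $A$ never appears. The method does use the regularity of $A$, so we do not reprove the auxiliary classification of tensor submodules over singular rings in \cite[Theorem~3.5]{LP}.

Section~\ref{s_koszul} contains a direct proof of Martin's equivalence, which completes the proof of Theorem~\ref{main}. Only standard facts on regular rings, dg resolutions and Verdier quotients are assumed. The sources of the ideas are discussed in Remarks~\ref{credit_key} and~\ref{credit_bgg}.

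%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Curved dg modules}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Until Section~\ref{s_koszul}, let $A$ be any commutative noetherian graded ring that is zero in odd degrees, and let $w\in A_{-2}$. Gradings are homological, and all elements and ideals are homogeneous. Thus $\spec A$ is the set of homogeneous primes, $\mathcal{V}(I)$ is the set of those containing $I$, and $A_\p$ is the homogeneous localization. Every graded module over the graded field $\kappa(\p)=A_\p/\p A_\p$ is free.

\begin{chunk}\label{curved}
A \textbf{curved dg module} of curvature $w$ is a graded $A$-module with an $A$-linear endomorphism $\del$ of degree $-1$ such that $\del^2=w$. Dg modules are the case of curvature zero. Shifts, cones, tensor products and Hom are defined by the same formulas as for complexes, and curvatures add under tensor products.

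If $X$ and $Y$ have curvature $w$, then $\Hom_A(X,Y)$ is a dg $A$-module, and
\[
[X,Y]\coloneqq\h_0(\Hom_A(X,Y))
\]
is the group of homotopy classes of morphisms. We call $X$ \textbf{contractible} if $\id^X$ is null-homotopic, and \textbf{perfect} if it is finitely generated and projective as a graded module. The perfect curved dg modules of curvature $w$, with morphisms $[X,Y]$, form a triangulated category $\perf(A,w)$ whose triangles come from cones. A subcategory is \textbf{thick} if it is full, triangulated and closed under retracts. For $X$ perfect,
\begin{equation}\label{localize}
\h(\Hom_A(X,Y))_\p\cong\h(\Hom_{A_\p}(X_\p,Y_\p))\,.
\end{equation}
\end{chunk}

\begin{chunk}\label{annihilator}
The \textbf{annihilator} $\ann X$ is the annihilator in $A$ of the class of $\id^X$ in $\h(\Hom_A(X,X))$. So $a\in\ann X$ exactly when $a\colon\shift^{|a|}X\to X$ is null-homotopic. One always has $w\in\ann X$. Indeed, if $\pi$ is the projection onto the even part of $X$, then $\pi\del=\del(1-\pi)$, and hence $\del(\del\pi)+(\del\pi)\del=w$.
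\end{chunk}

\begin{chunk}\label{koszul}
Set $K(a)=\cone(a\colon\shift^{|a|}A\to A)$. For a sequence $\x=x_1,\ldots,x_d$ in $A$, the \textbf{Koszul object} of $X$ is
\[
X\kos\x\coloneqq K(x_d)\otimes_A\cdots\otimes_AK(x_1)\otimes_AX\,.
\]
Since $X\kos a$ is the cone of multiplication by $a$ on $X$, thick subcategories of $\perf(A,w)$ are closed under $-\kos\x$. We need three further properties.
\begin{enumerate}
\item The ideal $\ann(X\kos\x)$ contains $\ann X+(\x)$.
\item If $\x\subseteq\ann X$, then $X$ is a retract of $X\kos\x$.
\item If $C$ is a dg $A$-module and each $x_i$ acts injectively on $C/(x_1,\ldots,x_{i-1})C$, then the projection $C\kos\x\to C/\x C$ is a quasi-isomorphism.
\end{enumerate}
The functor $-\kos a$ preserves homotopies, retracts, and quasi-isomorphisms of dg modules, so it is enough to consider a single element $a$. Then (1) holds because $a$ is null-homotopic on $K(a)$, and (2) holds because the cone of a null-homotopic map splits. In (3), the kernel of the projection is the cone of the isomorphism $\shift^{|a|}C\to aC$.
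\end{chunk}

The following form of Nakayama's lemma is standard; cf.\@ \cite[Lemma~2.7]{LP}. It applies to the ideal $\p A_\p$ of $A_\p$, and to the ideal $(\chi_1,\ldots,\chi_n)$ of $R[\chi_1,\ldots,\chi_n]$.

\begin{lemma}\label{nakayama}
Let $I$ be an ideal with $IN\neq N$ for every nonzero finitely generated graded $A$-module $N$. If $P$ is perfect and $P/IP$ is contractible, then $P$ is contractible.
\end{lemma}
\begin{proof}
Lift a contracting homotopy of $P/IP$ to an $A$-linear map $\beta\colon P\to P$. The null-homotopic morphism $u=\del\beta+\beta\del$ is the identity modulo $I$. So it is surjective, and hence bijective because $P$ is noetherian. Thus $\id^P=u^{-1}u$ is null-homotopic.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fibers and support}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on assume that $A$ is regular as an ungraded ring.

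\begin{chunk}\label{parameters}
Each $\p\in\spec A$ contains a sequence $\x$ that is $A_\p$-regular and generates $\p A_\p$; we call it a \textbf{regular system of parameters} at $\p$. To find one, choose $\x\subseteq\p$ giving a $\kappa(\p)$-basis of $\p A_\p/\p^2A_\p$. It generates $\p A_\p$ by Nakayama's lemma. It minimally generates the maximal ideal of the ordinary local ring at $\p$, so it is a regular sequence there. It is then $A_\p$-regular, because ordinary localization at $\p$ is exact and kills no nonzero graded $A_\p$-module.
\end{chunk}

\begin{definition}\label{def_support}
As in \cite{LP}, the \textbf{support} of $P$ in $\perf(A,w)$ and the support of the pair $(A,w)$ are
\[
\supp P=\{\p\in\spec A\mid P_\p\text{ is not contractible}\}\,,\qquad\supp(A,w)=\bigcup_{P}\supp P\,.
\]
By \eqref{localize}, one has $\supp P=\supp_A\h(\Hom_A(P,P))=\mathcal{V}(\ann P)$.
\end{definition}

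\begin{chunk}\label{fiber}
The \textbf{fiber} of $P$ at $\p$ is $P(\p)=\kappa(\p)\otimes_AP$. By Lemma~\ref{nakayama}, the prime $\p$ lies in $\supp P$ if and only if $P(\p)$ is not contractible. If $w\in\p$, then $P(\p)$ is a dg module over a graded field. It is then homotopy equivalent to its homology, which is a finite sum of shifts of $\kappa(\p)$.
\end{chunk}

The next lemma is the main point of the article.

\begin{lemma}\label{key}
Let $P,Q$ be in $\perf(A,w)$, let $\p\in\supp P$, and let $\x$ be a regular system of parameters at $\p$. There exist $s\notin\p$ and a finite sum $P'$ of shifts of $P$ such that multiplication by $s$ on $Q\kos\x$ factors through $P'\kos\x$ in $\perf(A,w)$.
\end{lemma}
\begin{proof}
By \eqref{localize} and clearing denominators, it suffices to find $P'$ such that $(Q\kos\x)_\p$ is a retract of $(P'\kos\x)_\p$ in $\perf(A_\p,w)$. So we may assume $A=A_\p$, and then $\kappa(\p)=A/(\x)$.

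For $X,Y$ in $\perf(A,w)$, the dg module $C=\Hom_A(X,Y)$ is projective as a graded module. The projection $Y\kos\x\to Y(\p)$ induces the map
\[
\Hom_A(X,Y\kos\x)\cong C\kos\x\longrightarrow C/\x C\cong\Hom_A(X,Y(\p))\,,
\]
which is a quasi-isomorphism by \ref{koszul}(3). Hence, as functors on $\perf(A,w)$,
\begin{equation}\label{represent}
[-,Y\kos\x]\cong[-,Y(\p)]\,.
\end{equation}

We have $w\in\ann P\subseteq\p$. By \ref{fiber}, both $P(\p)$ and $Q(\p)$ are homotopy equivalent to finite sums of shifts of $\kappa(\p)$, and the sum for $P(\p)$ is not empty. Therefore $Q(\p)$ is a retract, up to homotopy, of $P'(\p)$ for some finite sum $P'$ of shifts of $P$. By \eqref{represent}, the functor $[-,Q\kos\x]$ is a retract of $[-,P'\kos\x]$. By Yoneda's lemma, $Q\kos\x$ is a retract of $P'\kos\x$.
\end{proof}

\begin{theorem}\label{containment}
Let $\T$ be a thick subcategory of $\perf(A,w)$. If $Q$ in $\perf(A,w)$ satisfies $\supp Q\subseteq\bigcup_{P\in\T}\supp P$, then $Q$ is in $\T$.
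\end{theorem}
\begin{proof}
Suppose not. As $A$ is noetherian, there is a counterexample $Q$ whose annihilator $\p=\ann Q$ is maximal among annihilators of counterexamples. For $a\notin\p$, the annihilator of $Q\kos a$ strictly contains $\p$ by \ref{koszul}(1). In particular $\supp(Q\kos a)\subseteq\supp Q$, and maximality forces $Q\kos a\in\T$. So in the Verdier quotient $\perf(A,w)/\T$, where $Q$ is nonzero,
\[
a\colon\shift^{|a|}Q\to Q\quad\text{is invertible for }a\notin\p\text{ and zero for }a\in\p\,.
\]
It follows that $\p$ is prime. Thus $\p\in\mathcal{V}(\ann Q)=\supp Q$, and so $\p\in\supp P$ for some $P\in\T$.

Take $\x$, $s$ and $P'$ as in Lemma~\ref{key}. Since $\x\subseteq\p=\ann Q$, the object $Q$ is a retract of $Q\kos\x$ by \ref{koszul}(2). Hence multiplication by $s$ on $Q$ factors through $P'\kos\x$, which is in $\T$. In the quotient, $s$ is then both zero and invertible on the nonzero object $Q$, a contradiction.
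\end{proof}

\begin{remark}\label{credit_key}
The isomorphism \eqref{represent} is a relative of Dyckerhoff's computation of maps into a stabilized module \cite[Section~4]{Dyckerhoff}. Lemma~\ref{key} plays the part of the fact that a nonzero object in the singularity category of a local hypersurface builds the residue field; see Takahashi~\cite{Takahashi}, and Ballard, Favero and Katzarkov~\cite[Section~4]{BFK} for a proof with Koszul complexes in the case of an isolated singularity. For $w=0$, regular parameters are used in a similar way by Benson, Iyengar and Krause~\cite{BIK11}. The maximal annihilator argument is modeled on the usual construction of associated primes, and it stands in for a local-global principle such as the one in \cite{BIK15}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of thick subcategories}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

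A subset $\mathcal{W}$ of $\spec A$ is \textbf{specialization closed} if $\mathcal{V}(\p)\subseteq\mathcal{W}$ for all $\p\in\mathcal{W}$. The set $\supp(A,w)$ has this property, being a union of closed sets. So for its subsets it does not matter whether specializations are taken in $\supp(A,w)$ or in $\spec A$. We can now recover \cite[Theorem~A.11]{Walker} and \cite[Corollary~3.7]{LP} in the usual way.

\begin{theorem}\label{classification}
Let $A$ be a regular ring, graded in even degrees, and let $w\in A_{-2}$. The assignments
\[
\sigma(\T)=\bigcup_{P\in\T}\supp P\quad\text{and}\quad\tau(\mathcal{W})=\{P\in\perf(A,w)\mid\supp P\subseteq\mathcal{W}\}
\]
are mutually inverse, inclusion preserving bijections between the thick subcategories of $\perf(A,w)$ and the specialization closed subsets of $\supp(A,w)$.
\end{theorem}
\begin{proof}
The set $\sigma(\T)$ is a union of closed sets. The subcategory $\tau(\mathcal{W})$ is thick, being the common kernel of the exact functors $(-)_\p$ for $\p\notin\mathcal{W}$. Both maps preserve inclusions, and $\tau\sigma(\T)=\T$ by Theorem~\ref{containment}. Clearly $\sigma\tau(\mathcal{W})\subseteq\mathcal{W}$.

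Given $\p\in\mathcal{W}$, choose $P$ with $\p\in\supp P$, and generators $\y$ of $\p$. By \ref{koszul}(1), we have $\supp(P\kos\y)\subseteq\mathcal{V}(\p)\subseteq\mathcal{W}$. By \ref{koszul}(2), the fiber $P(\p)$ is a retract of $P(\p)\kos\y=(P\kos\y)(\p)$, so $\p\in\supp(P\kos\y)$ by \ref{fiber}. Thus $\p\in\sigma\tau(\mathcal{W})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dg modules over a Koszul complex}\label{s_koszul}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to the setting of the introduction. Thus $R$ is regular; equivalently, each finitely generated $R$-module has finite projective dimension. The dg algebra $E$ is the exterior algebra over $R$ on $e_1,\ldots,e_n$ of degree one, with $\del e_i=f_i$. The ring $A=R[\bchi]$ on $\bchi=\chi_1,\ldots,\chi_n$ is regular, and $w=\sum f_i\chi_i$. Unadorned tensor products are over $R$.

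\begin{chunk}\label{finite}
Call a dg $E$-module \textbf{finite} if its underlying graded $R$-module is finitely generated and projective. Every $M$ in $\Df(E)$ is isomorphic to a finite one. Indeed, killing cycles gives a semifree resolution $U$ of $M$ that is bounded below and finitely generated over $R$ in each degree. For $m\gg0$ the module $U_m/\del U_{m+1}$ is a high syzygy of a fixed finitely generated $R$-module, so it is projective. The quotient of $U$ by the acyclic dg submodule $U_{>m}\oplus\del U_{m+1}$ is then finite.
\end{chunk}

\begin{chunk}\label{functors}
Let $\Gamma$ be the graded $R$-dual of $A$, so that $\Gamma_{2j}=\Hom_R(A_{-2j},R)$ and $(a\gamma)(b)=\gamma(ab)$. Set
\[
B=E\otimes\Gamma\quad\text{with}\quad\del=\del^E\otimes1-\delta\,,\quad\text{where }\delta=\sum_ie_i\otimes\chi_i\,.
\]
On any dg $E$-module one has $\del e_i+e_i\del=f_i$ as operators. Since $\delta^2=0$, it follows that $B$ is a curved dg $A$-module of curvature $-w$. Its differential satisfies the Leibniz rule over $E$. For $P$ in $\perf(A,w)$ we therefore obtain a dg $E$-module
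\[
\ft P\coloneqq B\otimes_AP\,.
\]
This construction respects homotopies, shifts and cones, so it is an exact functor $\ft\colon\perf(A,w)\to\D(E)$.

In the other direction, a finite dg $E$-module $F$ gives an object of $\perf(A,w)$:
\[
\fh F\coloneqq A\otimes F\quad\text{with}\quad\del=1\otimes\del^F+\sum_i\chi_i\otimes e_i\,.
\]
Consider the $E$-linear map
\[
\varepsilon\colon\ft\fh F=E\otimes\Gamma\otimes F\longrightarrow F\,,\qquad e\otimes\gamma\otimes m\mapsto\gamma(1)\,em\,.
\]
It is a chain map, as the terms of the differential that involve $\chi_i$ contribute $\gamma(\chi_i)\bigl((-1)^{|e|}ee_i-e_ie\bigr)m=0$.
\end{chunk}

\begin{lemma}\label{properties}
Let $P$ be in $\perf(A,w)$, and let $F$ be a finite dg $E$-module.
\begin{enumerate}
\item The dg $E$-module $\ft P$ is semiprojective.
\item The inclusion $R=B_0\subseteq B$ induces a quasi-isomorphism of $R$-complexes $P/\bchi P\to\ft P$. In particular, $\ft P$ is in $\Df(E)$.
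\item The map $\varepsilon\colon\ft\fh F\to F$ is a quasi-isomorphism.
\item The chain map $\Hom_A(P,\fh F)\to\Hom_E(\ft P,F)$ given by $\alpha\mapsto\varepsilon\circ\ft\alpha$ is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The graded $R$-module $N=\Gamma\otimes_AP$ is projective and bounded below. The dg submodules $E\otimes N_{\leqslant j}$ exhaust $\ft P$, and their subquotients $E\otimes N_j$ are summands of sums of shifts of $E$.

(2) Put $B(j)=\bigoplus_{a+b=j}E_a\otimes\Gamma_{2b}$. The map $\delta$ preserves $B(j)$, while $\del^E\otimes1$ and the $\chi_i$ send $B(j)$ to $B(j-1)$. As $P$ is flat, the modules $(B(0)\oplus\cdots\oplus B(j))\otimes_AP$ form an exhaustive filtration of $\ft P$ by subcomplexes. Its subquotients are the tensor products of $R$-complexes
\[
(B(j),-\delta)\otimes P/\bchi P\,.
\]
For $j=0$ this is $P/\bchi P$. For $j>0$, the complex $(B(j),\delta)$ is the $R$-dual of the $j$th strand of the Koszul resolution of $A/(\bchi)$ over $A$. That strand is a bounded exact complex of finite free $R$-modules, so it is contractible, and the subquotient is contractible as well.

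(3) The map $\varepsilon$ is left inverse to the quasi-isomorphism $F=\fh F/\bchi\fh F\to\ft\fh F$ from (2).

(4) Bijectivity concerns only the underlying graded modules, and the map is natural in the graded module $P$. So we may take $P=A$. The map is then
\[
A\otimes F\longrightarrow\Hom_E(E\otimes\Gamma,F)=\Hom_R(\Gamma,F)\,,\qquad a\otimes m\mapsto(\gamma\mapsto\gamma(a)m)\,.
\]
This is bijective because $F$ is bounded and each $A_i$ is a finite free $R$-module.
\end{proof}

\begin{theorem}[Curved BGG correspondence \cite{Martin}]\label{bgg}
The functor $\ft\colon\perf(A,w)\to\Df(E)$ is an exact equivalence, and every object of $\perf(A,w)$ is isomorphic to $\fh F$ for some finite $F$.
\end{theorem}
\begin{proof}
The functor is essentially surjective by \ref{finite} and Lemma~\ref{properties}(3). By parts (1), (3) and (4) of that lemma, the map
\begin{equation}\label{faithful}
\ft\colon[P,\fh F]\longrightarrow\Hom_{\D(E)}(\ft P,\ft\fh F)
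\end{equation}
is bijective for all $P$ and all finite $F$. So it remains to prove the last assertion.

Given $P$, choose a finite $F$ with $\ft P\cong F\cong\ft\fh F$ in $\D(E)$. By \eqref{faithful}, this isomorphism is $\ft\alpha$ for some $\alpha\colon P\to\fh F$. Let $C=\cone(\alpha)$. Then $\ft C$ is acyclic, and so is $C/\bchi C$ by Lemma~\ref{properties}(2). Being a bounded complex of projective $R$-modules, $C/\bchi C$ is contractible. By Lemma~\ref{nakayama} so is $C$, and hence $\alpha$ is an isomorphism.
\end{proof}

\begin{remark}\label{credit_bgg}
The ingredients of this proof are classical. The functor $\ft$ is the construction of Shamash~\cite{Shamash} and Eisenbud~\cite{Eisenbud}, carried out over $E$. The resolution $\ft\fh F\to F$ is that of Avramov and Buchweitz~\cite[Section~2]{AB}, and Lemma~\ref{properties}(4) is the usual adjunction of Koszul duality; cf.\@ \cite{Positselski}.
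\end{remark}

\begin{chunk}\label{cohomological_support}
We recall the definition of cohomological support from \cite{Pollitz} and \cite[4.6]{LP}. The dg bimodule $L=\ft\fh E=E\otimes\Gamma\otimes E$ is semifree over $E\otimes E$, and it resolves $E$ by Lemma~\ref{properties}(3). The action of $A$ on $\Gamma$ gives chain endomorphisms of $L$, and this defines the map from $A$ to the Hochschild cohomology $\Ext_{E\otimes E}(E,E)$; see \cite[2.9]{AB}. For $M$ in $\Df(E)$ one has $L\otimes_EM\simeq M$, so applying $-\otimes_EM$ makes $\Ext_E(M,M)$ an $A$-algebra. The \textbf{cohomological support} of $M$ is
\[
\V_E(M)=\{\p\in\spec A\mid\Ext_E(M,M)_\p\neq0\}\,.
\]
\end{chunk}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorems~\ref{classification} and~\ref{bgg}, it suffices to show that $\V_E(\ft P)=\supp P$ for $P=\fh F$ with $F$ finite. We have $L\otimes_EF=\ft P$, and the endomorphism induced by $a\in A$ acting on $\Gamma$ is $\ft(a\cdot\id^P)$. Hence the ring isomorphism
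\[
\ft\colon\h(\Hom_A(P,P))\longrightarrow\Ext_E(\ft P,\ft P)
\]
is $A$-linear, and the two sides have the same support.
\end{proof}

We close with the explicit description of $\supp(A,w)$ from \cite[Proposition~3.2]{LP}. It was not needed above. The proof given here avoids singularity categories.

\begin{proposition}\label{description}
One has $\supp(A,w)=\{\p\in\spec A\mid w\in\p^2A_\p\}$.
\end{proposition}
\begin{proof}
Fix $\p\in\spec A$, and write $\m=\p A_\p$.

Suppose $\p\in\supp P$. Then $w\in\p$, and by \ref{fiber} there is $z\in P_\p$ whose image $\bar z$ in $P(\p)$ is a cycle but not a boundary. Since $\del z\in\m P_\p$ and $wz=\del(\del z)$, the element $w\otimes\bar z$ is a boundary in
\[
\m P_\p/\m^2P_\p\cong(\m/\m^2)\otimes_{\kappa(\p)}P(\p)\,.
\]
The homology of this dg module is $(\m/\m^2)\otimes_{\kappa(\p)}\h(P(\p))$, so $w\in\m^2$.

Conversely, suppose $w\in\m^2$, and set $\q=\p\cap R$. Differentiating $w$ with respect to $\chi_i$ gives $f_i\in\m$, so $f_i\in\q$. Hence $R/\q$ is a dg $E$-module, and $R/\q\cong\ft P$ for some $P$ by Theorem~\ref{bgg}. We claim that $\p\in\supp P$. As $\ft$ commutes with localization of $R$, we may assume that $R$ is local with maximal ideal $\q$.

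Let $y_1,\ldots,y_d$ minimally generate $\q$, and write $f_i=\sum_jr_{ij}y_j$. Let $F$ be the Koszul complex over $R$ with generators $\xi_j$ and $\del\xi_j=y_j$. Letting $e_i$ act as multiplication by $\sum_jr_{ij}\xi_j$ makes $F$ a finite dg $E$-module quasi-isomorphic to $R/\q$. So $P\cong\fh F$ by Theorem~\ref{bgg}. Put $\ell_j=\sum_ir_{ij}\chi_i$. Then
\[
\del^{\fh F}=1\otimes\del^F+\sum_j\ell_j\otimes\xi_j\quad\text{and}\quad w=\sum_j\ell_jy_j\,.
\]
The $y_j$ form an $A$-regular sequence with regular quotient $(R/\q)[\bchi]$. They therefore extend to a regular system of parameters at $\p$, and are linearly independent in $\m/\m^2$. As $w\in\m^2$, every $\ell_j$ lies in $\p$. Thus $(\fh F)(\p)$ is nonzero with zero differential, and $\p\in\supp P$.
\end{proof}

\end{document}
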